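\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rcr}{\overline{\mathrm{cr}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Crossing-minimal drawings of $K_n$ and\\ extremal shapes in Sylvester's four-point problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rectilinear crossing constant $q_*$ is the infimum, over plane regions, of the probability that four random points are in convex position. We show that no region attains this infimum, and we determine how fast it can be approached. For a region of area $A$ and perimeter $L$ the probability is at least $q_*+A/(300L^2)$, and this is sharp up to the constant. A probability measure attaining $q_*$, if there is one, is supported on countably many Lipschitz curves, and all its limiting chords are halving lines. The same mechanism decomposes every optimal geometric drawing of $K_n$: its vertices split into $O(\varepsilon^{-4})$ clusters with disjoint convex hulls, each spanning only lines that halve the drawing up to an error of $\varepsilon n$.
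\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in general position in the plane. The segments joining its points form a geometric drawing of $K_n$, with one crossing for each convex quadrilateral of $P$. Write $\square(P)$ for the number of these quadrilaterals and $\rcr(K_n)$ for its minimum over all $n$-point sets. We call $P$ \emph{optimal} if it attains the minimum. The problem of finding $\rcr(K_n)$ goes back to Erd\H{o}s and Guy~\cite{EG}. The ratio $\rcr(K_n)/\binom n4$ is nondecreasing, and its limit $q_*$ satisfies $0.379972<q_*<0.380450$~\cite{central,ongoing}.

The same constant arises in an older problem. Sylvester asked for the probability $q(R)$ that four random points of a region $R$ are in convex position, and for the shapes that make it extreme. Blaschke showed that among convex regions the triangle gives the minimum $2/3$ (see~\cite{Pf}). Scheinerman and Wilf~\cite{SW} proved that the infimum over all open sets of finite area is $q_*$. Their theorem identifies the value but gives no extremal shape. The related question of which limits of point sets come from measures is studied in~\cite{limits}.

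The best known drawings suggest what the shape should be. They consist of thin clusters, each aligned with a line that nearly halves the whole set, and the constructions in~\cite{source,AF,AAK} are designed in this way. \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos and Salazar~\cite{source} conjectured that, for $n$ a multiple of $3$, every optimal set is \emph{$3$-decomposable}. This means that it splits into three equal parts, each of which lies between the other two in some orthogonal projection. For general $n$, the published unconditional results on the shape of optimal sets that we know concern the outermost points. The convex hull is a triangle~\cite{AGOR}, and so is the second convex layer when $n\ge8$~\cite{second}.

We show that clustering along halving lines is forced, both in Sylvester's problem and in optimal drawings. A \emph{region} is a nonempty bounded open set whose boundary consists of finitely many disjoint rectifiable Jordan curves.

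\begin{theorem}\label{thm:iso}
Every region $R$ of area $A$ and perimeter $L$ satisfies
\[
q(R)\ \ge\ q_*+\frac{A}{300L^2}.
\]
Conversely, for each $n\ge4$ there is a region with $L^2/A=4\pi n$ and $q(R)\le q_*+24\pi A/L^2$.
\end{theorem}

Thus the infimum of $q(R)$ over regions with $L^2/A\le\Lambda$ is $q_*+\Theta(1/\Lambda)$.

The main ingredient is an inequality for arbitrary measures. A \emph{distribution} is a Borel probability measure $\mu$ on the plane that gives mass zero to every line. Let $q(\mu)$ be the probability that four independent $\mu$-random points are in convex position. Sampling $n$ points gives $\binom n4q(\mu)\ge\rcr(K_n)$, so $q(\mu)\ge q_*$. For distinct points $x,y$, define:
\begin{itemize}
\item $\beta(x,y)$, the absolute difference between the masses of the two sides of the line $xy$. The line is \emph{halving} if this difference is zero.
\item $\sigma(x,y)$, the probability that the line through two independent $\mu$-random points separates $x$ from $y$.
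\end{itemize}

\begin{theorem}\label{thm:contract}
Let $\mu$ be a distribution, and let $X_1,\dots,X_t$ be disjoint Borel sets with masses $m_i=\mu(X_i)\le m$. Then
\[
q(\mu)\ \ge\ q_*+\sum_{i=1}^t\iint_{X_i\times X_i}\bigl(3\beta^2-6\sigma\bigr)\,d\mu\,d\mu\;-\;25m\sum_{i=1}^tm_i^2 .
\]
\end{theorem}

Theorem~\ref{thm:contract} also shows that an extremal distribution must be at most one-dimensional, with no regularity assumed.

\begin{theorem}\label{thm:min}
Let $\mu$ be a distribution with $q(\mu)=q_*$, and let $S$ be its support.
\begin{enumerate}
\item[(a)] If $x_i\ne y_i$ are points of $S$ converging to a common point, then every limit of the lines $x_iy_i$ is halving.
\item[(b)] Every point of $S$, with at most one exception, has a neighborhood in which $S$ is contained in the graph of a Lipschitz function, in suitable coordinates.
\end{enumerate}
In particular, $S$ has area zero and Hausdorff dimension at most $1$. No open set of finite area, and no probability density, attains $q_*$.
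\end{theorem}

Our last theorem is the finite counterpart. For $j\le(n-2)/2$, a \emph{$j$-edge} of $P$ is a segment joining two points of $P$ whose line has exactly $j$ points of $P$ on one side.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that the following holds for every optimal set $P$ of $n\ge4$ points and every integer $0\le k\le n/2-2$.
\begin{enumerate}
\item[(a)] $P$ can be partitioned into at most $C\bigl(\frac{n}{n-2k}\bigr)^4$ clusters with pairwise disjoint convex hulls, so that no $j$-edge with $j\le k$ has both ends in one cluster.
\item[(b)] $P$ has at most $16(k+1)\bigl(\frac n{n-2k}\bigr)^2$ $k$-edges.
\end{enumerate}
\end{theorem}

A conjecture of Cetina, Hern\'andez-V\'elez, Lea\~nos and Villalobos~\cite{CHLV}, which implies the conjecture of~\cite{source}, predicts that three clusters suffice in (a) when $3\mid n$ and $k<n/3$. Theorem~\ref{thm:finite} gives a bounded number of clusters for all $k\le(1/2-\varepsilon)n$. In the same range it bounds the number of $k$-edges by $O_\varepsilon(k+1)$, whereas arbitrary sets can have superlinearly many~\cite{Toth}.

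These results fall short of the central questions of~\cite{source}. They do not determine $q_*$ or improve its numerical bounds, and they settle neither the $3$-decomposability conjecture nor the companion conjecture on $3$-symmetric drawings. We also leave open whether any distribution attains $q_*$.

Placing a flat cluster along a halving line is the idea behind the constructions in~\cite{source,AF,AAK}. We use it as a local move, which shows that a configuration without such clusters can be improved. In the finite setting the move is a geometric form of Zykov's symmetrization~\cite{Zykov}. Moving a point along a halving line was used in~\cite{AGOR} to prove that the convex hull is a triangle. The example in Theorem~\ref{thm:iso} is that of~\cite{SW}.

Section~\ref{sec:iso} derives Theorem~\ref{thm:iso} from Theorem~\ref{thm:contract}, which is proved in Section~\ref{sec:contract}. Sections~\ref{sec:min} and~\ref{sec:finite} prove Theorems~\ref{thm:min} and~\ref{thm:finite}.

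\section{Proof of Theorem~\ref{thm:iso}}\label{sec:iso}

Scale $R$ so that $A=1$, and let $\mu$ be the uniform distribution on $R$. Write $|\cdot|$ for area. We need two standard facts:
\begin{equation}\label{eq:perimeter}
\mu(T)\le\frac{Lw}{2}\ \text{ for every strip $T$ of width $w$},\qquad
|R\setminus(R-v)|\le\frac{L\|v\|}{2}\ \text{ for every vector $v$}.
\end{equation}
Both hold because the number of boundary points on a line, integrated over a family of parallel lines, is at most $L$. For the first, fix a line $\lambda$. Every perpendicular through a point of $R\cap\lambda$ meets the boundary at least twice, so $R\cap\lambda$ has length at most $L/2$. For the second, consider a line parallel to $v$ containing $N<\infty$ boundary points. Up to finitely many points, it meets $R$ in at most $N/2$ intervals, and each contributes length at most $\|v\|$ to $R\setminus(R-v)$.

Let $\ell>0$. Take a square grid of side $\ell$, translated uniformly at random, and let $X_1,\dots,X_t$ be the nonempty intersections of its half-open squares with $R$. Then $m_i\le\ell^2$ and $\sum m_i^2\le\ell^2$. We estimate the two integrals in Theorem~\ref{thm:contract}.

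The probability that $x$ and $x+v$ lie in the same square is
\[
\omega(v)=\bigl(1-|v_1|/\ell\bigr)_+\bigl(1-|v_2|/\ell\bigr)_+ .
\]
This function has integral $\ell^2$ and vanishes unless $\|v\|\le\sqrt2\,\ell$. Fix $v\neq0$. If $x$ is $\mu$-random, the mass to the left of the line through $x$ with direction $v$ is uniform on $[0,1]$. Hence $\int_R\beta(x,x+v)^2\,dx=1/3$. Since $\beta\le1$, the second inequality in~\eqref{eq:perimeter} gives
\begin{equation}\label{eq:gain}
\mathbb E\sum_i\iint_{X_i\times X_i}\beta^2\,d\mu\,d\mu
=\int\omega(v)\int_{R\cap(R-v)}\beta(x,x+v)^2\,dx\,dv
\ \ge\ \ell^2\Bigl(\frac13-\frac{L\ell}{\sqrt2}\Bigr).
\end{equation}

Now fix the grid and a line $\lambda$. The pairs in $X_i\times X_i$ separated by $\lambda$ have measure at most $m_i^2/2\le\ell^2m_i/2$, and there are none unless $\lambda$ meets the square of $X_i$. The squares met by $\lambda$ lie in a strip of width $2\sqrt2\,\ell$. By~\eqref{eq:perimeter}, their total mass is at most $\sqrt2\,L\ell$. Averaging over the line through two $\mu$-random points, we obtain
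\begin{equation}\label{eq:loss}
\sum_i\iint_{X_i\times X_i}\sigma\,d\mu\,d\mu\ \le\ \frac{L\ell^3}{\sqrt2}.
\end{equation}

Apply Theorem~\ref{thm:contract} with $m=\ell^2$ and average over the grid. By~\eqref{eq:gain} and~\eqref{eq:loss},
\[
q(R)-q_*\ \ge\ \ell^2\Bigl(1-\frac{9}{\sqrt2}L\ell-25\ell^2\Bigr).
\]
Take $\ell=1/(10L)$. The isoperimetric inequality gives $L^2\ge4\pi$, so the expression in parentheses is at least $1-\frac{9}{10\sqrt2}-\frac1{16\pi}>\frac13$. This proves the lower bound.

For the converse, take an optimal set of $n$ points and replace each point by a disc of radius $r$ centered at it. Choose $r$ so small that no line meets three of the closed discs. Their union $R$ has $L^2/A=4\pi n$. Two of four random points of $R$ fall in the same disc with probability at most $6/n$. Conditioned on their falling in four different discs, they are in convex position with probability $\rcr(K_n)/\binom n4\le q_*$. Therefore $q(R)\le q_*+6/n=q_*+24\pi A/L^2$. \qed

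\section{Proof of Theorem~\ref{thm:contract}}\label{sec:contract}

We collapse each $X_i$ to a flat cluster placed at a random point of $X_i$. On average, this has no effect on quadruples with at most one point in each $X_i$. The main change comes from quadruples with exactly two points in one set, and these are described by the following lemma.

\begin{lemma}\label{lem:four}
Let $x,y,z,w$ be in general position, and suppose that the line $zw$ does not separate $x$ from $y$. Then the four points are in convex position if and only if $z$ and $w$ lie on the same side of the line $xy$.
\end{lemma}

\begin{proof}
Suppose the points are in convex position and the line $xy$ separates $z$ from $w$. Then $xy$ and $zw$ are the diagonals, so the line $zw$ separates $x$ from $y$, contrary to the hypothesis.

Suppose they are not in convex position. The inner point belongs to one of the pairs $\{x,y\}$ and $\{z,w\}$, and the line through that pair separates the other pair. By the hypothesis, this line is $xy$.
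\end{proof}

\subsection{Collapsing the sets}

Discard the sets of mass zero, and let $X_0$ be the complement of $X_1\cup\dots\cup X_t$. The signed difference between the masses of the two sides of a directed line varies continuously with the line, and changes sign when the line is reversed. So every point $x$ lies on a halving line. Let $\lambda(x)$ be the one of least angle in $[0,\pi)$; this choice is measurable.

Choose independent points $x_1,\dots,x_t$, where $x_i$ has law $\mu|_{X_i}/m_i$. For $\eta>0$, let $\nu_i$ be uniform on the rectangle centered at $x_i$ with side $\eta$ along $\lambda(x_i)$ and side $\eta^2$ across it. Then
\[
\mu_\eta=\mu|_{X_0}+\sum_{i=1}^tm_i\nu_i
\]
is a random distribution, and so $\mathbb E\,q(\mu_\eta)\ge q_*$.

We couple samples from $\mu$ and $\mu_\eta$. Let $Z_1,\dots,Z_4$ be independent with law $\mu$, and let the \emph{label} of $Z_a$ be the index $i$ with $Z_a\in X_i$. For each nonzero label $i$ that occurs, take $x_i$ to be the first $Z_a$ with that label. Given the labels, these points are independent and have the required laws. If $Z_b$ has label $0$, put $Z'_b=Z_b$. If it has label $i\neq0$, put
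\[
Z'_b=x_i+\eta s_bu_i+\eta^2s'_bu_i^\perp .
\]
Here $u_i$ is a unit vector along $\lambda(x_i)$, and the variables $s_b,s'_b$ are uniform on $[-1/2,1/2]$ and independent of each other and of the $Z_a$. The points $Z'_1,\dots,Z'_4$ are in convex position with probability $\mathbb E\,q(\mu_\eta)$.

\subsection{Comparing the two probabilities}

For $a<b$, let $E_{ab}$ be the event that $Z_a$ and $Z_b$ have the same nonzero label. Let $E_0$ be the event that none of these six events occurs, and $B$ the event that at least two occur. Let $J$ be the indicator that $Z_1,\dots,Z_4$ are in convex position. Let $J_{ab}$ be the indicator that the two points other than $Z_a,Z_b$ lie on the same side of $\lambda(Z_a)$.

Let $\eta\to0$. On $E_0$, each $Z'_a$ tends to $Z_a$, so the indicator of convex position of $Z'_1,\dots,Z'_4$ tends almost surely to $J$. On $E_{ab}\setminus B$, both $Z'_a$ and $Z'_b$ tend to $Z_a$, and the line through them tends almost surely to $\lambda(Z_a)$. The other two points tend to $Z_c$ and $Z_d$, where $\{a,b,c,d\}=\{1,2,3,4\}$. Almost surely, $Z_c$ and $Z_d$ are off $\lambda(Z_a)$, and $Z_a$ is off the line $Z_cZ_d$. By Lemma~\ref{lem:four}, the indicator then tends to $J_{ab}$. Bounded convergence gives
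\[
q_*\ \le\ \mathbb E[J;E_0]+\sum_{a<b}\mathbb E[J_{ab};E_{ab}\setminus B]+\mathbb P(B).
\]
On the other hand, $q(\mu)\ge\mathbb E[J;E_0]+\sum_{a<b}\mathbb E[J;E_{ab}\setminus B]$. Subtracting, and using $J-J_{ab}\le1$, we get
\begin{equation}\label{eq:compare}
q(\mu)-q_*\ \ge\ \sum_{a<b}\mathbb E[J-J_{ab};E_{ab}]-\sum_{a<b}\mathbb P(E_{ab}\cap B)-\mathbb P(B).
\end{equation}

Condition on $Z_a=x$ and $Z_b=y$. The other two points lie on the same side of the line $xy$ with probability $(1+\beta(x,y)^2)/2$. By Lemma~\ref{lem:four}, the conditional expectation of $J$ is at least $(1+\beta(x,y)^2)/2-\sigma(x,y)$. That of $J_{ab}$ is exactly $1/2$, because $\lambda(x)$ is halving. The first sum in~\eqref{eq:compare} is therefore at least
\[
6\sum_i\iint_{X_i\times X_i}\Bigl(\frac{\beta^2}2-\sigma\Bigr)d\mu\,d\mu .
\]

Finally, put $M=\sum m_i^2$. Then $M\le m$ and $\sum m_i^3\le mM$. The event $B$ requires three points with the same nonzero label, or two disjoint pairs with equal nonzero labels. Thus
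\[
\mathbb P(E_{ab}\cap B)\le2\sum_im_i^3+M^2\le3mM,\qquad
\mathbb P(B)\le4\sum_im_i^3+3M^2\le7mM .
\]
The last two terms of~\eqref{eq:compare} together subtract at most $25mM$, as required. \qed

\section{Proof of Theorem~\ref{thm:min}}\label{sec:min}

Since $\mu$ gives mass zero to lines, it has no atoms, and the line through two $\mu$-random points almost surely avoids any given point. It follows that $\beta$ and $\sigma$ are continuous on pairs of distinct points. It also follows that $\sigma(x,y)\to0$ when $x$ and $y$ tend to a common point.

\begin{proposition}\label{pro:pair}
If $q(\mu)=q_*$, then $\beta(x,y)^2\le2\sigma(x,y)$ for all distinct $x,y\in S$.
\end{proposition}

\begin{proof}
Take disjoint discs of radius $r$ around $x$ and $y$. Both have positive mass. As $\mu$ has no atoms, we can choose a Borel subset of each disc with the same mass $m/2$, where $0<m\le r$. Apply Theorem~\ref{thm:contract} to the single set $X$ formed by the union of these two subsets. This gives
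\[
\frac1{m^2}\iint_{X\times X}(3\beta^2-6\sigma)\,d\mu\,d\mu\ \le\ 25m .
\]
Let $r\to0$. Pairs in the same disc carry half of the measure, and on them the integrand is at least $-o(1)$. On the other half, the integrand tends uniformly to $3\beta(x,y)^2-6\sigma(x,y)$. So this number is at most zero.
\end{proof}

Part (a) follows at once: $\sigma(x_i,y_i)\to0$, and hence $\beta(x_i,y_i)\to0$.

For (b), call a point \emph{exceptional} if every line through it is halving. Suppose that $z\ne z'$ were both exceptional. Then every open strip bounded by parallel lines through $z$ and $z'$ would have mass zero. Countably many such strips cover the complement of the line $zz'$, which has mass one. So there is at most one exceptional point.

Let $z\in S$ be nonexceptional, and choose a line through $z$ that is not halving. By continuity, there are $\delta>0$, a disc $U$ around $z$, and an open interval $I$ of directions with the following property: $\beta(x,y)\ge\delta$ whenever $x,y\in U$ span a direction in $I$. Shrink $U$ so that $\sigma(x,y)<\delta^2/2$ for all distinct $x,y\in U$. By Proposition~\ref{pro:pair}, no two points of $S\cap U$ span a direction in $I$.

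Choose coordinates in which the middle direction of $I$ is vertical. All chords of $S\cap U$ then have uniformly bounded slope. So $S\cap U$ is the graph of a Lipschitz function on a subset of the real line, and this function extends to a Lipschitz function on the whole line. This proves (b). Countably many such discs cover all nonexceptional points of $S$, and the remaining assertions follow. \qed

\begin{corollary}
For every $\alpha>0$ there is $\delta>0$ such that the following holds for all large $n$. If the largest distance in an $n$-point set $P$ in general position is at most $\alpha\sqrt n$ times the smallest, then $\square(P)\ge(q_*+\delta)\binom n4$.
\end{corollary}

\begin{proof}
Otherwise there are such sets, of sizes tending to infinity, with $\square(P)/\binom n4\to q_*$. Scale each to have diameter $1$, and translate it to contain the origin. A subsequence of their normalized counting measures converges weakly to a probability measure $\mu$. The separation condition makes $\mu$ absolutely continuous, with density $O(\alpha^2)$. The indicator of convex position is continuous outside a set of $\mu^4$-measure zero. Hence $q(\mu)=q_*$, contrary to Theorem~\ref{thm:min}.
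\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

\subsection{Unbalanced edges are crossed by many lines}

Proposition~\ref{pro:pair} has an exact finite form. A \emph{connecting line} is a line through two points of $P$. For $x,y\in P$, let $s(x,y)$ be the number of connecting lines that strictly separate $x$ from $y$.

\begin{proposition}\label{pro:edge}
Let $P$ be optimal, and suppose that the line through $x,y\in P$ has $a$ points of $P$ on one side and $b$ on the other. Then
\[
s(x,y)\ \ge\ \bigl\lfloor(a-b)^2/4\bigr\rfloor .
\]
\end{proposition}

\begin{proof}
Let $c(x)$ be the number of convex quadrilaterals of $P$ with vertex $x$, and let $c(x,y)$ be the number with vertices $x$ and $y$. By symmetry, assume that $c(x)\le c(y)$. Put $Q=P\setminus\{x,y\}$ and
\[
h=\binom{\lfloor(n-2)/2\rfloor}{2}+\binom{\lceil(n-2)/2\rceil}{2}.
\]

By rotating a line about $x$, we find one that avoids $Q$ and splits it as evenly as possible. Choose $x'\ne x$ on this line, so close to $x$ that no line spanned by $Q$ meets the segment $xx'$. The set $P'=Q\cup\{x,x'\}$ has $n$ points in general position.

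The convex quadrilaterals of $P'$ that avoid $x'$ number $\square(P)-c(y)$. Those that contain $x'$ but not $x$ number $c(x)-c(x,y)$. By Lemma~\ref{lem:four}, those that contain both number exactly $h$. Since $P$ is optimal,
\[
0\ \le\ \square(P')-\square(P)\ =\ c(x)-c(y)-c(x,y)+h\ \le\ h-c(x,y).
\]
Lemma~\ref{lem:four} also gives $c(x,y)\ge\binom a2+\binom b2-s(x,y)$. As $a+b=n-2$, we conclude that
\[
s(x,y)\ \ge\ \binom a2+\binom b2-h\ =\ \bigl\lfloor(a-b)^2/4\bigr\rfloor. \qedhere
\]
\end{proof}

For a $j$-edge with $j\le k\le n/2-2$ we have $|a-b|\ge n-2k-2\ge2$. Every integer $d\ge2$ satisfies $\lfloor d^2/4\rfloor\ge(d+2)^2/16$. Therefore
\begin{equation}\label{eq:long}
s(x,y)\ \ge\ \frac{(n-2k)^2}{16}\qquad\text{for every $j$-edge $xy$ with $j\le k$.}
\end{equation}

\subsection{Finding the clusters}

We use the cutting lemma of Chazelle and Friedman~\cite{CF}. Given $N$ lines and $1<r\le N$, the plane can be subdivided into $O(r^2)$ possibly unbounded triangles, so that the interior of each triangle meets at most $N/r$ of the lines.

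Let $N=\binom n2$ and $r=8n^2/(n-2k)^2$. If $r>N$, the partition into singletons has fewer than $r^2$ parts, and (a) holds. Otherwise, apply the cutting lemma to the connecting lines. Choose a sufficiently short generic vector $v$, and assign each $x\in P$ to the triangle whose interior contains $x+v$. Then $x$ lies in the closure of that triangle. This defines $O(r^2)$ clusters. Their convex hulls are disjoint, because their translates by $v$ lie in disjoint open convex sets.

A line that strictly separates two points of a cluster meets the interior of the corresponding triangle. So any two points $x,y$ of one cluster satisfy
\[
s(x,y)\ \le\ \frac Nr\ <\ \frac{(n-2k)^2}{16}.
\]
By~\eqref{eq:long}, $xy$ is not a $j$-edge with $j\le k$. This proves (a).

\subsection{Counting the $k$-edges}

We use the lemma of Erd\H{o}s, Lov\'asz, Simmons and Straus~\cite{ELSS}: for $k<(n-2)/2$, a line avoiding $P$ crosses at most $2(k+1)$ of the $k$-edges of $P$. After a slight translation, the same bound applies to the $k$-edges whose ends are strictly separated by a given connecting line. Let $e_k$ be the number of $k$-edges. Summing~\eqref{eq:long} over these edges gives
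\[
e_k\,\frac{(n-2k)^2}{16}\ \le\ 2(k+1)\binom n2\ \le\ (k+1)n^2,
\]
which is (b). \qed

\end{document}
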